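\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\bf(\roman*)},itemsep=0.5ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\lt}{in}
\newcommand{\Bd}{\mathrm{Br}_{p}\mathrm{dim}}
\newcommand{\T}[1]{(\mathrm{T}_{#1})}

\title{The Brauer dimension of henselian fields with imperfect residue field}
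\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Brauer $p$-dimension of every henselian discretely valued field of mixed characteristic $(0,p)$, and of every Laurent series field of characteristic $p$. If the residue field has imperfection degree $n$, the answer is $n$ or $n+1$, and an explicit property of the residue field decides which. This includes the remaining case $p=2$ of a conjecture of Bhaskhar and Haase. The main step is that a wild class of period $p$ has index at most $p^{n}$, which we prove by moving the representatives of a $p$-basis. A coarsening argument gives a version for arbitrary henselian valued fields of mixed characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Our goal in this paper is to compute the Brauer $p$-dimension of a henselian discretely valued field $K$ whose residue field $k$ has characteristic $p$. This number, written $\Bd(K)$, is the least $d\geq0$ such that $\ind(\alpha)$ divides $\per(\alpha)^{d}$ for every $p$-primary Brauer class $\alpha$ over every finite extension of $K$.

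For perfect $k$ the subject is classical. Every class is \emph{tame}, that is, split by an unramified extension, and Witt (\cite{Wit37}) described such classes in terms of $k$. For imperfect $k$ there are also \emph{wild} classes, and the answer involves the imperfection degree $n$ of $k$. Kato (\cite{Kat79,Kat82}) introduced the filtration of the Brauer group on which later work rests, and analysed wild classes for $n=1$. For complete $K$ of characteristic zero and $n\geq1$, Parimala and Suresh (\cite{PS14}) proved that $n/2\leq\Bd(K)\leq2n$. Bhaskhar and Haase (\cite{BH20}) obtained the upper bound $n+1$ for $n\leq3$, and conjectured that
$$n\leq\Bd(K)\leq n+1$$
for all $n$. Chipchakov (\cite{Chi22}) established the lower bound, and Srimathy (\cite{Sri}) recently established the upper bound for odd $p$. Zhao (\cite{Zha}) used Kato's Swan conductor to relate the index of wild classes to symbol length problems for differential forms over $k$.

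As far as we know, this leaves two questions open. The first is the upper bound for $p=2$ and $n\geq4$. The second, for every $p$, is which of the two values occurs. We answer both.

Our method comes from the work of Anscombe and Jahnke (\cite{AJ22}) on the model theory of Cohen rings, which in turn builds on Teichm\"uller, Mac Lane and Cohen. There, representatives of a $p$-basis serve as coordinates: every element can be expanded in them, and they can be chosen at will (\cite[Proposition 3.6, Theorem 6.2]{AJ22}). Henselian fields are then handled by coarsening the valuation on an $\aleph_{1}$-saturated ultrapower. We use both steps. The freedom in the choice of representatives turns out to be exactly enough to remove one symbol from a wild Brauer class.

The answer is expressed by the following property of the residue field.

\begin{definition}\label{def:T}
Let $k$ be a field of characteristic $p$ and finite imperfection degree $n$, and let $r\geq0$. We say that $k$ has {\bf property $\T{r}$} if there are a finite extension $k'/k$, a class $\beta\in\Br(k')[p]$, and a Galois extension $k''/k'$ with group $(\mathbb{Z}/p)^{r}$, such that $\ind(\beta_{k''})=p^{n}$.
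\end{definition}

By a theorem of Albert, $p^{n}$ is the largest index that $\beta$ can have.

Part 1 is about a single class of period $p$. In the second section we introduce frames, which are representatives of a $p$-basis together with representatives of a basis of the value group modulo $p$. In the third section we choose the $p$-basis so that a given differential form becomes triangular (Theorem~\ref{thm:triangular}). The fourth section develops the calculus of symbols. In the fifth we move the representatives (Theorem~\ref{thm:absorption}) and deduce a Structure Theorem for Brauer classes (Theorem~\ref{thm:structure}). The sixth section treats equal characteristic.

In Part 2 we draw the consequences for the Brauer dimension. The main result is this:

\begin{theorem}[Cf.~Corollary~\ref{cor:discrete}]\label{thm:intro_discrete}
Let $k$ be a field of characteristic $p$ and finite imperfection degree $n$. Let $K$ be a henselian discretely valued field of characteristic zero with residue field $k$, or let $K=k(\!(\pi)\!)$. Then every wild class of period $p$ over $K$ has index dividing $p^{n}$, and
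$$\Bd(K)=\begin{cases}n+1&\text{if $k$ has property $\T{1}$,}\\ n&\text{otherwise.}\end{cases}$$
\end{theorem}

Thus the Brauer $p$-dimension depends only on the residue field, and not on the characteristic or the ramification of $K$. For example, it is $n$ whenever $k$ is separably closed. The lower bound $n$ is Chipchakov's, and we do not reprove it.

The upper bound, with its criterion for equality, holds for every value group and in the presence of defect:

\begin{theorem}[Cf.~Theorem~\ref{thm:general}]
Let $(K,v)$ be a henselian valued field of mixed characteristic $(0,p)$. Let $M$ be an $\aleph_{1}$-saturated elementary extension, and let $w$ be the coarsest coarsening of its valuation with residue characteristic $p$. Suppose that $Mw$ has finite imperfection degree $n$, and that $[wM:p\,wM]=p^{r}$ is finite. Then $\Bd(K)\leq n+r$, with equality if and only if $Mw$ has property $\T{r}$.
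\end{theorem}

In the last section we apply this to completions of function fields, which may have defect. For function fields of curves over a complete discretely valued field we get the sharp bound $n+2$ in place of the bound $2n+2$ of \cite{PS14} (Theorem~\ref{thm:curves}). The case of interest here is $p=2$; for odd $p$ compare \cite{Sri}. The paper ends with some examples (Example~\ref{ex:final}).

\part{The structure of Brauer classes}

\section{Frames}

We fix a prime $p$. For a subset $X$ of a ring, $X^{(p)}$ is the set of its $p$-th powers. A field $k$ of characteristic $p$ has {\bf imperfection degree} $n$ if $[k:k^{(p)}]=p^{n}$. The residue field and value group of $(K,v)$ are written $Kv$ and $vK$.

A finite extension of a henselian field is {\bf unramified} if the residue extension is separable of the same degree. A $p$-primary Brauer class is {\bf tame} if some unramified extension splits it, and {\bf wild} otherwise. The index of such a class does not change in an extension of degree prime to $p$. It follows that a wild class stays wild after adjoining a primitive $p$-th root of unity. It also stays wild in unramified extensions.

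\subsection{Leading terms}

Let $(K,w)$ be a valued field with value group $\Gamma$ and residue field $\kappa$ of characteristic $p$. We say that it has {\bf type} $(n,r)$ if $\kappa$ has imperfection degree $n$ and $[\Gamma:p\Gamma]=p^{r}$, with $n$ and $r$ finite. In this case we always write $N=n+r$. Finite extensions have the same type.

\begin{definition}
A {\bf frame} of $(K,w)$ is a tuple $t=(t_{1},\dots,t_{N})$ from $K^{\times}$ such that $t_{1},\dots,t_{n}$ are representatives of a $p$-basis of $\kappa$, and the values of $t_{n+1},\dots,t_{N}$ form a basis of $\Gamma/p\Gamma$.
\end{definition}

Let $G=\bigoplus_{\gamma\in\Gamma}G_{\gamma}$ be the graded ring of $w$, where $G_{\gamma}=\{w\geq\gamma\}/\{w>\gamma\}$. It is a domain of characteristic $p$ with $G_{0}=\kappa$, and its non-zero homogeneous elements are units. The {\bf leading term} of $x\in K^{\times}$ is its image $\lt(x)\in G_{w(x)}$.

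Fix a frame $t$ and put $\tau_{j}=\lt(t_{j})$. The monomials $\tau^{I}$, for $I\in\{0,\dots,p-1\}^{N}$, form a basis of $G$ over $G^{(p)}$. Hence $\Omega^{1}_{G}$ is free on the forms $\dlog\tau_{j}$, and
$$dx=\sum_{j}\partial_{j}(x)\dlog\tau_{j},$$
where $\partial_{j}$ is the $G^{(p)}$-linear derivation with $\partial_{j}\tau^{I}=I_{j}\tau^{I}$. For $j>n$, the derivation $\partial_{j}$ acts on $G_{\gamma}$ as multiplication by the $j$-th coordinate of $\gamma$ in $\Gamma/p\Gamma$. The module $\Omega^{1}_{\gamma}=\bigoplus_{j}G_{\gamma}\dlog\tau_{j}$ does not depend on the frame.

\begin{lemma}\label{lem:closed}
The kernel of $d$ on $G$ is $G^{(p)}$. Every closed form in $\Omega^{1}_{\gamma}$ can be written as $dx+\sum_{j}c_{j}^{p}\dlog\tau_{j}$, with $x$ and all $c_{j}^{p}$ in $G_{\gamma}$.
\end{lemma}
\begin{proof}
The de Rham complex is the direct sum of the subcomplexes of forms with coefficients in $G^{(p)}\tau^{I}$. On the $I$-th summand, $d$ is the wedge product with $\sum_{j}I_{j}\dlog\tau_{j}$. This complex is exact for $I\neq0$, and has zero differential for $I=0$.
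\end{proof}

\subsection{Prepared fields}

Let $(M,v)$ be a valued field of mixed characteristic $(0,p)$. The coarsest coarsening $w$ of $v$ with residue characteristic $p$ is characterised by
\begin{equation}\label{eq:w}
w(x)>0\iff q\cdot v(x)\geq v(p)\ \text{ for some }q\in\mathbb{N}_{>0}.
\end{equation}
This coarsening of an ultrapower is also central to the work of Jahnke and Kartas (\cite{JK}).

\begin{definition}
We call $(M,w)$ {\bf prepared} if it has a type $(n,r)$ and arises in this way from an $\aleph_{1}$-saturated henselian valued field $(M,v)$.
\end{definition}

A prepared field is henselian. A finite extension of $(M,v)$ is interpretable in $(M,v)$, hence $\aleph_{1}$-saturated, and so finite extensions of prepared fields are prepared. By \eqref{eq:w}, the convex subgroup of $wM$ generated by $w(p)$ is archimedean. We identify it with a subgroup of $\mathbb{R}$ by setting $w(p)=1$, and regard the values above it as larger than every real number.

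\begin{lemma}\label{lem:gap}
Let $t$ be a frame of a prepared field $(M,w)$. There is a real number $\varepsilon>0$ such that every $y\in M^{\times}$ can be written as
\begin{equation}\label{eq:expansion}
y=\sum_{I}c_{I}^{p}t^{I}+z,\qquad w(c_{I}^{p}t^{I})\geq w(y),\quad w(z)\geq w(y)+\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
Expanding $\lt(y)$ in the basis $(\tau^{I})$ and lifting, we find $c_{I}$ such that $z=y-\sum_{I}c_{I}^{p}t^{I}$ has $w(z)>w(y)$. So for some $q$ we have $q\cdot v(z/y)\geq v(p)$. For fixed $q$, the existence of such $c_{I}$ is a first-order condition on $y$ over $t$, and it gets weaker as $q$ grows. By saturation a single $q$ works for all $y$. Take $\varepsilon=1/q$. Since the $\tau^{I}$ are independent over $G^{(p)}$, we have $\min_{I}w(c_{I}^{p}t^{I})=w(y-z)=w(y)$.
\end{proof}

We call any such $\varepsilon$ a {\bf gap} of $t$. It remains a gap if we multiply some $t_{j}$ by $1+b$, with $w(b)\geq\varepsilon$. Given an expansion \eqref{eq:expansion}, we put
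$$D_{j}(y)=y^{-1}\sum_{I}I_{j}c_{I}^{p}t^{I}.$$
This element depends on the expansion, but it is integral, with residue $\partial_{j}\lt(y)/\lt(y)$.

\section{Triangular forms}

A field is {\bf $p$-special} if all its finite extensions have degree a power of $p$. We start with a standard kind of degree count.

\begin{lemma}\label{lem:eigen}
Let $E$ be $p$-special, and let $\Phi=(\Phi_{1},\dots,\Phi_{m})$ be forms of degree $p$ in $m\geq1$ variables over $E$. There is a non-zero $x\in E^{m}$ with $\Phi(x)=0$ or $\Phi(x)=x$.
\end{lemma}
\begin{proof}
The forms $\Phi_{i}(X)-Y^{p-1}X_{i}$ define a section of $\mathcal{O}(p)^{\oplus m}$ on $\mathbb{P}^{m}_{E}$. Let $Z$ be its zero scheme. The localized top Chern class of the section is a class of zero-cycles on $Z$ of degree $p^{m}$ (\cite[Proposition 14.1]{Ful98}). The point $o$ given by $X=0$ is an isolated reduced point of $Z$, because the Jacobian matrix there is $-\mathrm{id}$. So $o$ contributes $1$, and $Z\setminus\{o\}$ carries a zero-cycle of degree $p^{m}-1$. It therefore has a closed point of degree prime to $p$, which must be rational. Scale its coordinates so that $Y\in\{0,1\}$.
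\end{proof}

Let $k$ have characteristic $p$ and finite imperfection degree, and put $E=k^{(p)}$. For a field $F$ between $E$ and $k$, we write $\Omega^{\bullet}(F)=\Omega^{\bullet}_{F/E}$. A $p$-basis $s$ of $F$ over $E$ extends to a $p$-basis of $k$. Thus $\Omega^{\bullet}(F)$ is the subcomplex of $\Omega^{\bullet}_{k}$ of forms in the $ds_{j}$ with coefficients in $F$.

The Cartier operator $C$ is the ring homomorphism from closed forms to $\Omega^{\bullet}_{k}$ with $C(c^{p})=c$, $C(df)=0$ and $C(\dlog f)=\dlog f$. Decomposing by monomials, as in Lemma~\ref{lem:closed}, we see the following.
\begin{itemize}
\item An element $f\in k$ lies in $F$ if and only if $df$ is a $k$-linear combination of the $ds_{j}$.
\item If $\omega\in\Omega^{\bullet}(F)$ is closed, then $C\omega$ involves only the $ds_{j}$. Moreover $\omega$ is exact in $\Omega^{\bullet}(F)$ if and only if $C\omega=0$.
\end{itemize}
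We also use two theorems. A closed $1$-form $\mu$ with $C\mu=\mu$ equals $\dlog f$ for some $f\in k^{\times}$ (Cartier, \cite[Theorem 9.2.2]{GS06}). The map $K_{2}(k)/p\to\Omega^{2}_{k}$ given by $\{a,b\}\mapsto\dlog a\wedge\dlog b$ is injective (Bloch--Gabber--Kato, \cite[Theorem 9.5.2]{GS06}).

The induction along a flag of subfields in the next proof, and the use of extensions of degree prime to $p$, follow Kato's approach to the latter theorem (\cite{Kat82}). The difference is that here the flag is adapted to the form.

\begin{theorem}[Triangular Form Theorem]\label{thm:triangular}
Let $k$ have finite imperfection degree $n$, and let $\sigma\in K_{2}(k)/p$ (resp.~$\eta\in\Omega^{1}_{k}$). After a finite extension of $k$ of degree prime to $p$, there are a $p$-basis $\tau_{1},\dots,\tau_{n}$ and elements $f_{j}\in k^{(p)}(\tau_{1},\dots,\tau_{j-1})$ such that, respectively,
\begin{enumerate}
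\item the $f_{j}$ are non-zero and $\sigma=\sum_{j}\{f_{j},\tau_{j}\}$;
\item $\eta-\sum_{j}f_{j}\tau_{j}^{e_{j}}\dlog\tau_{j}$ is closed, for suitable $e_{j}\in\{0,1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The fixed field of a pro-$p$ Sylow subgroup of the absolute Galois group of $k$ is $p$-special, and it is a directed union of finite extensions of degree prime to $p$. The conclusion descends from it to one of these extensions. So we may assume that $k$, and hence $E=k^{(p)}$, is $p$-special.

In case {\bf(i)}, let $\omega$ be the image of $\sigma$ in $\Omega^{2}_{k}$, and put $\epsilon=1$. In case {\bf(ii)}, let $\omega=d\eta$ and $\epsilon=0$. In both cases $\omega$ is closed and $C\omega=\epsilon\omega$. The theorem follows by applying the next claim $n$ times, starting from $F=k$, and using the injectivity above in case {\bf(i)}.

\begin{claim}
Let $E\subsetneq F\subseteq k$, and let $\omega\in\Omega^{2}(F)$ be closed with $C\omega=\epsilon\omega$. Then $F=F'(\tau)$ with $E\subseteq F'$ and $[F:F']=p$, and there are $f\in F'$ and a closed $\omega'\in\Omega^{2}(F')$ with $C\omega'=\epsilon\omega'$, such that
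$$\omega-\omega'=\begin{cases}\dlog f\wedge\dlog\tau&\text{if }\epsilon=1,\\ d(f\tau^{e})\wedge\dlog\tau\ \text{ for some }e\in\{0,1\}&\text{if }\epsilon=0.\end{cases}$$
\end{claim}
\begin{proof}[Proof of claim]
For $\xi\in\Der_{E}(F)$, let $i_{\xi}$ be the contraction and $L_{\xi}=di_{\xi}+i_{\xi}d$ the Lie derivative on $\Omega^{\bullet}(F)$. We have $L_{\xi^{p}}=L_{\xi}^{p}$, since both sides are derivations which commute with $d$ and agree on $F$.

Let $\mathfrak{s}$ be the set of those $\xi$ for which $i_{\xi}\omega$ is closed (if $\epsilon=1$), respectively exact (if $\epsilon=0$). This is a finite-dimensional $E$-vector space, and $L_{\xi}\omega=0$ for all $\xi\in\mathfrak{s}$. It is closed under $p$-th powers. Indeed, for $\epsilon=1$ the condition on $\xi$ is $L_{\xi}\omega=0$. For $\epsilon=0$ we have $\omega=d\theta$ with $\theta\in\Omega^{1}(F)$, and the condition is that $L_{\xi}\theta$ be exact.

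Moreover $\mathfrak{s}\neq0$. For $\xi\mapsto i_{\xi}\omega$ is an $F$-linear map $\Der_{E}(F)\to\Omega^{1}(F)$ between spaces of the same positive dimension. So it has a non-zero kernel, or its image contains a non-zero exact form.

The map $\xi\mapsto\xi^{p}$ on $\mathfrak{s}$ is the restriction of the $p$-th power map of the matrix algebra $\mathrm{End}_{E}(F)$. Composing with a linear projection onto $\mathfrak{s}$, we see that it is given by forms of degree $p$. Lemma~\ref{lem:eigen} provides $\xi\in\mathfrak{s}\setminus\{0\}$ with $\xi^{p}=\xi$ or $\xi^{p}=0$.

Let $F'=\ker\xi$, a proper subfield of $F$. If $\xi^{p}=\xi$, then $F$ is the sum of the eigenspaces of $\xi$ for the eigenvalues in $\mathbb{F}_{p}$, and each has dimension at most one over $F'$. If $\xi^{p}=0$, then $\xi$ is a single nilpotent Jordan block over $F'$. In both cases $[F:F']=p$. In the first case choose $\tau\neq0$ with $\xi\tau=\tau$, and put $\nu=\dlog\tau$. In the second choose $\tau$ with $\xi\tau=1$, and put $\nu=d\tau$. Then $i_{\xi}\nu=1$ and $L_{\xi}\nu=0$.

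Let $s$ be a $p$-basis of $F'$ over $E$. Write $\omega=\omega'+\mu\wedge\nu$, where $\omega'$ and $\mu$ involve only the $ds_{j}$. As $L_{\xi}\omega=0$, their coefficients are killed by $\xi$, so $\omega'$ and $\mu$ lie in $\Omega^{\bullet}(F')$. As $d\omega=0$, both are closed. The equation $C\omega=\epsilon\omega$ now splits into
$$C\omega'=\epsilon\omega'\qquad\text{and}\qquad C\mu\wedge C\nu=\epsilon\,\mu\wedge\nu.$$

Suppose $\epsilon=1$. If $\nu=d\tau$, then $C\nu=0$, so $\mu=0$ and we take $f=1$. If $\nu=\dlog\tau$, then $C\mu=\mu$, so $\mu=\dlog f$ for some $f\in k^{\times}$. Suppose instead $\epsilon=0$. Then $\mu=-i_{\xi}\omega$ is exact, say $\mu=df$, and $\mu\wedge\nu$ is $df\wedge\dlog\tau$ or $d(f\tau)\wedge\dlog\tau$. In every case $df$ involves only the $ds_{j}$, so $f\in F'$.
\end{proof}
This completes the proof of the theorem.
\end{proof}

We will use part {\bf(ii)} in the following form.

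\begin{corollary}\label{cor:graded}
Let $(K,w)$ be henselian of type $(n,r)$, and let $\theta\in\Omega^{1}_{\gamma}$ be a form which is not closed. After an unramified extension of degree prime to $p$, there are a frame, distinct indices $i$ and $l$, and elements $x_{j}\in G_{\gamma}$ for $j\neq i$, such that
$$\theta-\sum_{j\neq i}x_{j}\dlog\tau_{j}\ \text{ is closed},\qquad\text{and}\qquad\partial_{i}x_{l}\neq0.$$
\end{corollary}
\begin{proof}
Suppose first that $\gamma\notin p\Gamma$. Take any frame, and $i>n$ such that $\partial_{i}$ acts on $G_{\gamma}$ as a non-zero scalar. Subtracting an exact form, we can remove the coefficient of $\dlog\tau_{i}$ from $\theta$. Some other coefficient $x_{l}$ is then non-zero, and $\partial_{i}x_{l}\neq0$.

Now suppose that $\gamma\in p\Gamma$. Then $\theta=c^{p}(\eta+\sum_{j>n}f_{j}\dlog\tau_{j})$, with $c$ homogeneous, $\eta\in\Omega^{1}_{\kappa}$ and $f_{j}\in\kappa$. Apply Theorem~\ref{thm:triangular}{\bf(ii)} to $\eta$. The extension of $\kappa$ is separable, so it lifts to an unramified extension of $K$, over which $\theta$ is still not closed. Take representatives of the new $p$-basis as $t_{1},\dots,t_{n}$, and put $e_{j}=0$ for $j>n$. Modulo closed forms,
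$$\theta\equiv\sum_{j=1}^{N}x_{j}\dlog\tau_{j},\qquad x_{j}=c^{p}f_{j}\tau_{j}^{e_{j}},$$
and $\partial_{i}f_{j}=0$ whenever $i\geq j$. The $j$-th summand is closed if $df_{j}=0$. So there is a least $l$ with $df_{l}\neq0$. Choose $i$ with $\partial_{i}f_{l}\neq0$. Then $i<l$, so the $i$-th summand is closed and $\partial_{i}x_{l}\neq0$.
\end{proof}

\section{Symbols}

In this section and the next, $(M,w)$ is a prepared field of type $(n,r)$, with residue field $\kappa$, which contains a primitive $p$-th root of unity $\zeta$. We write $\{a,b\}\in\Br(M)[p]$ for the class of the symbol algebra $(a,b)_{\zeta}$. This pairing is bimultiplicative and skew-symmetric, and satisfies $\{a,1-a\}=\{a,-a\}=0$. By the Merkurjev--Suslin Theorem (\cite[Chapter 8]{GS06}), the symbols generate $\Br(M)[p]$.

For real $s>0$, let $U^{s}$ be the subgroup generated by the symbols $\{1+x,y\}$ with $w(x)\geq s$ and $y\in M^{\times}$. For $s\geq0$ put $U^{>s}=\bigcup_{s'>s}U^{s'}$. For discrete valuations this is Kato's filtration, and the facts in this section are then known (\cite{Kat82}, \cite[Proposition 2.2]{PS14}). We give proofs because our value groups may be dense, and so we need uniform error terms.

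Put $\lambda=\zeta-1$ and $e_{0}=w(\lambda^{p})=p/(p-1)$. For integral $z$, the equation $(1+\lambda Y)^{p}=1+\lambda^{p}z$, divided by $\lambda^{p}$, reduces to $Y^{p}-Y=\bar{z}$. So $1+x$ is a $p$-th power if $w(x)>e_{0}$, and its $p$-th roots generate an unramified extension if $w(x)=e_{0}$. In particular $U^{>e_{0}}=0$.

Let $a\neq0$ and $b$ have positive values. Expanding the relation $\{1+a(1+b),-a(1+b)\}=0$ gives
\begin{equation}\label{eq:product}
\{1+a,1+b\}=-\Big\{1+\frac{ab}{1+a},\,-a(1+b)\Big\}.
\end{equation}
Hence $\{1+a,1+b\}\in U^{s+s'}$ whenever $w(a)\geq s$ and $w(b)\geq s'$.

\begin{lemma}\label{lem:expansion}
Let $t$ be a frame with gap $\varepsilon$, and let $s>0$.
\begin{enumerate}
\item If $w(x)\geq s$ and $y\in M^{\times}$, then
$$\{1+x,y\}\equiv\sum_{j}\{1+xD_{j}(y),t_{j}\}\pmod{U^{s+\min(s,\varepsilon)}}.$$
\item Every element of $U^{s}$ has the form $\sum_{j}\{1+x_{j},t_{j}\}$, with all $w(x_{j})\geq s$.
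\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $x\neq0$. Put $u=x/y$, and write $y=\sum_{I}y_{I}+z$ as in \eqref{eq:expansion}, where $y_{I}=c_{I}^{p}t^{I}$. Omit the terms which are zero. For any $y'\neq0$ with $w(uy')>0$, the Steinberg relation gives $\{1+uy',y'\}=-\{1+uy',-u\}$. The quotient of $1+uy$ by $(1+uz)\prod_{I}(1+uy_{I})$ differs from $1$ by an element of value at least $2s$, and $w(uz)\geq s+\varepsilon$. So, modulo $U^{s+\min(s,\varepsilon)}$,
$$\{1+x,y\}\equiv\sum_{I}\{1+uy_{I},y_{I}\}=\sum_{j}\Big\{\prod_{I}(1+uy_{I})^{I_{j}},t_{j}\Big\}\equiv\sum_{j}\{1+xD_{j}(y),t_{j}\}.$$
This proves {\bf(i)}. For {\bf(ii)}, apply {\bf(i)} repeatedly to the error term. Each round raises its level by at least $\min(s,\varepsilon)$, and $U^{>e_{0}}=0$.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $\gamma\in wM$ with $0<\gamma<e_{0}$. There is a homomorphism $\rho:\Omega^{1}_{\gamma}\to U^{\gamma}/U^{>\gamma}$ which sends $\lt(x)\dlog\lt(y)$ to $\{1+x,y\}$, whenever $w(x)=\gamma$ and $y\in M^{\times}$. It vanishes on closed forms.
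\end{lemma}
\begin{proof}
Choose a frame, and let $\rho$ send $\sum_{j}\bar{x}_{j}\dlog\tau_{j}$ to $\sum_{j}\{1+x_{j},t_{j}\}$, where $x_{j}$ lifts $\bar{x}_{j}\in G_{\gamma}$. This is well defined and additive, and Lemma~\ref{lem:expansion}{\bf(i)} gives the stated formula. The exact form $d\lt(x)=\lt(x)\dlog\lt(-x)$ is sent to $\{1+x,-x\}=0$. If $pw(c)=\gamma$, then $w(pc)>\gamma$ because $\gamma<e_{0}$. Hence $(1+c)^{p}-(1+c^{p})$ has value greater than $\gamma$, and $\{1+c^{p},t_{j}\}\in U^{>\gamma}$. Now use Lemma~\ref{lem:closed}.
\end{proof}

The formula shows that $\rho$ is independent of the frame, and compatible with unramified extensions.

\section{Moving the representatives}

Suppose that a class does not involve $t_{i}$ to leading order, but that the partner of some other $t_{l}$ really depends on $t_{i}$. We show that all further occurrences of $t_{i}$ can be absorbed by changing the representative $t_{l}$. Successive approximation along Kato's filtration is used in all the earlier work cited above. The form it takes here is modelled on Moser's proof of Darboux's theorem.

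\begin{theorem}[Absorption Theorem]\label{thm:absorption}
Let $\alpha\in\Br(M)[p]$, let $t$ be a frame, let $i\neq l$, and let $a_{j}\in M^{\times}$ for $j\neq i$. Suppose that there are real numbers $s>m\geq0$ such that
\begin{enumerate}
\item $\alpha-\sum_{j\neq i}\{a_{j},t_{j}\}\in U^{s}$, and
\item either $m=0$ and $\partial_{i}\lt(a_{l})\neq0$, or $m=w(1-a_{l})>0$ and $\partial_{i}\lt(1-a_{l})\neq0$.
\end{enumerate}
Then $\alpha=\sum_{j\neq i}\{a_{j}',t_{j}'\}$, for some $a_{j}'\in M^{\times}$ and some frame $t'$.
\end{theorem}
\begin{proof}
Choose a gap $g$ of $t$ with $g\leq s-m$. We will change the $a_{j}$ and $t_{l}$ so that the hypotheses hold with $s+g$ in place of $s$, and so that $g$ is still a gap. As $U^{>e_{0}}=0$, finitely many such steps, all with the same $g$, prove the theorem.

Multiplying $a_{l}$ by $1+u$, with $w(u)\geq s$, does not affect {\bf(ii)}. So by Lemma~\ref{lem:expansion}{\bf(ii)} we may assume that
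$$\alpha=\sum_{j\neq i}\{a_{j},t_{j}\}+\{1+y,t_{i}\},\qquad w(y)\geq s.$$
If $m=0$, put $z=a_{l}$ and $c=1$. If $m>0$, put $z=1-a_{l}$ and $c=(a_{l}-1)/a_{l}$. In both cases $w(c)=m$, and $D_{i}(z)$ is a unit by {\bf(ii)}.

Let $b$ be any element with $w(b)\geq s-m$. Then, modulo $U^{s+g}$,
$$\{a_{l},1+b\}\equiv-\{1+cb,z\}\equiv-\sum_{j}\{1+cbD_{j}(z),t_{j}\}.$$
For $m=0$ the first congruence is skew-symmetry. For $m>0$ it follows from \eqref{eq:product}, since $\{1+cb,1+b\}\in U^{s+g}$. The second congruence is Lemma~\ref{lem:expansion}{\bf(i)}.

Now define $b$ by $1+cbD_{i}(z)=(1+y)^{-1}$. Then indeed $w(b)\geq s-m$. With $y_{j}=cbD_{j}(z)$, we have $w(y_{j})\geq s$ and
$$\{1+y,t_{i}\}\equiv\{a_{l},1+b\}+\sum_{j\neq i}\{1+y_{j},t_{j}\}\pmod{U^{s+g}}.$$
Put $t_{l}'=t_{l}(1+b)$, and $t_{j}'=t_{j}$ for $j\neq l$. Since $\{1+y_{l},1+b\}\in U^{s+g}$, we obtain
$$\alpha\equiv\sum_{j\neq i}\{a_{j}(1+y_{j}),t_{j}'\}\pmod{U^{s+g}}.$$
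The frame $t'$ has the same leading terms as $t$, so {\bf(ii)} still holds. It has gap $g$ because $w(b)\geq g$.
\end{proof}

For $\chi\in H^{1}(\kappa,\mathbb{Z}/p)$ and $a\in M^{\times}$, we write $(\chi,a)$ for the cyclic class given by $a$ and the unramified lift of $\chi$.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $\alpha\in\Br(M)[p]$. After an unramified extension of degree prime to $p$, at least one of the following holds.
\begin{enumerate}
\item The class $\alpha$ is a sum of $N-1$ cyclic classes of degree $p$.
\item We have $\alpha=\sum_{j=1}^{N}(\chi_{j},t_{j})$, for a frame $t$ and some $\chi_{j}\in H^{1}(\kappa,\mathbb{Z}/p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Unramified extensions of $M$ are again prepared, so we may pass to them freely.

\smallskip
{\bf Step 1: Level zero.}
Choose $t_{n+1},\dots,t_{N}$ as in a frame. These elements, the units and the $p$-th powers generate $M^{\times}$. Using $\{t_{j},t_{j}\}=\{-1,t_{j}\}$, we can therefore write
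$$\alpha=\sum_{h}\{u_{h},u_{h}'\}+\sum_{j>n}\{a_{j},t_{j}\},$$
where $u_{h}$ and $u_{h}'$ are units, and $a_{j}$ is a unit times a monomial in $t_{n+1},\dots,t_{j-1}$.

Lifting entries defines a homomorphism $K_{2}(\kappa)/p\to\Br(M)[p]/U^{>0}$. Apply Theorem~\ref{thm:triangular}{\bf(i)} to $\sum_{h}\{\bar{u}_{h},\bar{u}_{h}'\}$, pass to the corresponding unramified extension, and lift the $\tau_{j}$ and $f_{j}$ to units $t_{j}$ and $a_{j}$, for $j\leq n$. Then $t$ is a frame, and
$$\alpha\equiv\sum_{j=1}^{N}\{a_{j},t_{j}\}\pmod{U^{>0}},\qquad\partial_{i}\lt(a_{j})=0\ \text{ for }i\geq j.$$
If $d\lt(a_{j})=0$, then $\lt(a_{j})$ is a $p$-th power, and so $\{a_{j},t_{j}\}\in U^{>0}$.

Suppose that $d\lt(a_{l})\neq0$ for some $l$, and take the least such $l$. Choose $i$ with $\partial_{i}\lt(a_{l})\neq0$. Then $i<l$, so $\{a_{i},t_{i}\}\in U^{>0}$. Theorem~\ref{thm:absorption} applies with $m=0$ and gives {\bf(i)}. If there is no such $l$, then $\alpha\in U^{>0}$.

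\smallskip
{\bf Step 2: Positive level.}
Now let $\alpha\in U^{>0}$. By Lemma~\ref{lem:expansion}{\bf(ii)}, it has presentations $\alpha=\sum_{j}\{1+x_{j},t_{j}\}$ with all $w(x_{j})>0$. Call $\min_{j}w(x_{j})$ the level of the presentation. If some presentation has level at least $e_{0}$, then the $p$-th roots of each $1+x_{j}$ generate an unramified extension, and {\bf(ii)} holds. So assume that all levels are less than $e_{0}$.

\begin{claim}
There is a presentation of maximal level.
\end{claim}
\begin{proof}[Proof of claim]
Otherwise, choose elements $y_{q}$, for $q\in\mathbb{N}$, whose values are levels of presentations and increase strictly to the supremum of all levels. The equation $\alpha=\sum_{j}\{1+x_{j},t_{j}\}$ is a first-order condition on the $x_{j}$, since it says that a certain tensor product of fixed dimension is a matrix algebra. Together with the conditions $v(x_{j})\geq v(y_{q})$, for all $j$ and $q$, it is finitely satisfiable. By saturation, all these conditions can be met at once. The resulting presentation attains the supremum.
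\end{proof}

Let $m$ be the maximal level. Then $\alpha\notin U^{>m}$, by Lemma~\ref{lem:expansion}{\bf(ii)}, and the image of $\alpha$ in $U^{m}/U^{>m}$ is $\rho(\theta)$ for some $\theta\in\Omega^{1}_{m}$. By Lemma~\ref{lem:rho}, $\theta$ is not closed. Apply Corollary~\ref{cor:graded}, and then Lemma~\ref{lem:rho} over the resulting extension. We get a frame $t$ and indices $i\neq l$ such that
$$\alpha\equiv\sum_{j\neq i}\{1+x_{j},t_{j}\}\pmod{U^{>m}},\qquad w(x_{l})=m,\quad\partial_{i}\lt(x_{l})\neq0.$$
Theorem~\ref{thm:absorption} now gives {\bf(i)}.
\end{proof}

\section{Equal characteristic}

\begin{theorem}\label{thm:equal}
The statement of Theorem~\ref{thm:structure} also holds for $K=k(\!(\pi)\!)$ with its $\pi$-adic valuation $v$, where $k$ has characteristic $p$ and finite imperfection degree $n$, and $N=n+1$.
\end{theorem}
\begin{proof}
By completeness, every frame $t$ is a $p$-basis of $K$. Thus $dx=\sum_{j}\delta_{j}(x)\dlog t_{j}$, where the derivations $\delta_{j}$ do not decrease values and induce the $\partial_{j}$ on $G$. Sending $x\dlog y$ to the cyclic class $[x,y)$ defines a surjection $\Omega^{1}_{K}\to\Br(K)[p]$, which kills exact forms and all $(x^{p}-x)\dlog y$ (\cite[Theorem 9.2.4]{GS06}).

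For $s\in\mathbb{Z}$, let $V^{s}$ consist of the classes $\sum_{j}[x_{j},t_{j})$ with all $v(x_{j})\geq s$. This group does not depend on the frame. We have $V^{1}=0$, and the classes in $V^{0}$ satisfy {\bf(ii)}. So let $\alpha\in V^{m}\setminus V^{m+1}$, with $m<0$.

The natural map $\Omega^{1}_{m}\to V^{m}/V^{m+1}$ vanishes on closed forms, by Lemma~\ref{lem:closed} and because $m/p>m$. By Corollary~\ref{cor:graded}, after an unramified extension of degree prime to $p$ we have
$$\alpha=\sum_{j\neq i}[x_{j},t_{j})+[y,t_{i}),\qquad v(x_{l})=v(\delta_{i}x_{l})=m,\quad v(y)\geq s,$$
for some $l\neq i$ and some $s>m$. Put $b=-y/\delta_{i}x_{l}$, so that $v(b)\geq s-m\geq1$. Modulo $V^{s+1}$, the forms $x_{l}\dlog(1+b)$, $x_{l}\,db$ and $-b\,dx_{l}$ have the same class. Therefore
$$[x_{l},1+b)\equiv[y,t_{i})-\sum_{j\neq i}[b\,\delta_{j}x_{l},t_{j})\pmod{V^{s+1}}.$$
Let $t'$ be obtained from $t$ by replacing $t_{l}$ with $t_{l}(1+b)$. Then $\alpha\equiv\sum_{j\neq i}[x_{j}+b\,\delta_{j}x_{l},t_{j}')$ modulo $V^{s+1}$. Expanding the error in the frame $t'$, we return to the same situation with $s+1$ in place of $s$, since the leading terms of $x_{l}$ and of the frame have not changed. When $s$ reaches $1$, we have {\bf(i)}.
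\end{proof}

\part{The Brauer dimension}

\section{Henselian valued fields}

We first recall the index of a tame class. For a henselian field with residue field $\kappa$, let $\tilde{\beta}$ denote the inertial lift of $\beta\in\Br(\kappa)$.

\begin{lemma}[{Cf.~\cite[Example 4.3, Theorem 5.15]{JW90}}]\label{lem:tame}
Let $(K,w)$ be henselian of type $(n,r)$, with residue field $\kappa$ and frame $t$. Let $\beta\in\Br(\kappa)[p]$, let $\chi_{n+1},\dots,\chi_{N}\in H^{1}(\kappa,\mathbb{Z}/p)$, and let $\kappa''/\kappa$ be the extension cut out by these characters. Then the index of
$$\tilde{\beta}+\sum_{j>n}(\chi_{j},t_{j})$$
divides $[\kappa'':\kappa]\cdot\ind(\beta_{\kappa''})$, with equality if $[\kappa'':\kappa]=p^{r}$.
\end{lemma}
\begin{proof}
The class is split by the unramified lift of any separable extension of $\kappa''$ which splits $\beta$. This gives the divisibility. The equality is the cited result of Jacob and Wadsworth.
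\end{proof}

\begin{proposition}\label{prp:dimension}
Let $(K,w)$ have type $(n,r)$ and residue field $\kappa$. Suppose that it is prepared, or that it is $\kappa(\!(\pi)\!)$ with the $\pi$-adic valuation. Then
\begin{enumerate}
\item every wild class of period $p$ over $K$ has index dividing $p^{N-1}$, and
\item $\Bd(K)\leq N$, with equality if and only if $\kappa$ has property $\T{r}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\alpha$ have period $p$ over a finite extension of $K$. That extension is a field of the same kind and the same type. Adjoin $\zeta$ if the characteristic is zero, and apply Theorem~\ref{thm:structure} or Theorem~\ref{thm:equal}. Neither the index nor the wildness of $\alpha$ changes in the process.

In the first alternative, $\ind(\alpha)$ divides $p^{N-1}$. In the second, $\alpha$ is tame. This proves {\bf(i)}. Moreover, in the second alternative $\alpha$ is as in Lemma~\ref{lem:tame}, over a field whose residue field is finite over $\kappa$, with $\beta=\sum_{j\leq n}(\chi_{j},\tau_{j})$. So $\ind(\alpha)$ divides $p^{N}$, and it can equal $p^{N}$ only if $\kappa$ has property $\T{r}$.

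If all classes of period $p$ over all finite extensions of a field have index dividing $p^{d}$, then its Brauer $p$-dimension is at most $d$ (\cite[Lemma 1.1]{PS14}). Thus $\Bd(K)\leq N$. If $\T{r}$ fails, then $N\geq1$ and $\Bd(K)\leq N-1$.

Conversely, let $\kappa'$, $\beta$ and $\kappa''$ witness $\T{r}$. By lifting minimal polynomials, we find a finite extension of $K$ with residue field $\kappa'$. Over it, Lemma~\ref{lem:tame} gives a class killed by $p$ of index $p^{N}$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $(K,v)$ be a henselian valued field of mixed characteristic $(0,p)$. Let $M$ be an $\aleph_{1}$-saturated elementary extension, and let $w$ be the coarsest coarsening of its valuation with residue characteristic $p$. If $(M,w)$ has type $(n,r)$, then $\Bd(K)\leq n+r$, with equality if and only if $Mw$ has property $\T{r}$.
\end{theorem}
\begin{proof}
For given $d$, $a$ and $b$, there is a first-order sentence saying that some extension of degree $d$ carries a central division algebra of degree $p^{a}$ whose $p^{b}$-th tensor power is split. So $\Bd(K)=\Bd(M)$, and Proposition~\ref{prp:dimension} applies.
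\end{proof}

A valued field of mixed characteristic is {\bf finitely ramified} if only finitely many values lie between $0$ and $v(p)$. For such fields the elementary extension disappears from the statement.

\begin{corollary}\label{cor:fr}
Let $(K,v)$ be a finitely ramified henselian valued field of type $(n,r)$. Then every wild class of period $p$ has index dividing $p^{n+r-1}$. Moreover $\Bd(K)\leq n+r$, with equality if and only if $Kv$ has property $\T{r}$.
\end{corollary}
\begin{proof}
Let $M$ be an $\aleph_{1}$-saturated elementary extension. By \eqref{eq:w}, $w$ is the valuation of $M$ itself. So $(M,w)$ has type $(n,r)$, and $Mw\equiv Kv$. Given $n$, property $\T{r}$ is an infinite disjunction of first-order sentences, so it holds for $Mw$ if and only if it holds for $Kv$. The index of a given algebra, and its being split by an unramified extension of a given degree, are first-order conditions on its structure constants. Now apply Proposition~\ref{prp:dimension} and Theorem~\ref{thm:general}.
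\end{proof}

\begin{corollary}\label{cor:discrete}
Let $k$ be a field of characteristic $p$ and finite imperfection degree $n$. Let $K$ be a henselian discretely valued field of characteristic zero with residue field $k$, or let $K=k(\!(\pi)\!)$. Then every wild class of period $p$ has index dividing $p^{n}$. Moreover, $\Bd(K)$ is $n+1$ if $k$ has property $\T{1}$, and $n$ otherwise.
\end{corollary}
\begin{proof}
The type of $K$ is $(n,1)$. By Chipchakov's theorem (\cite{Chi22}), every henselian discretely valued field whose residue field has imperfection degree $n$ has Brauer $p$-dimension at least $n$. The rest is Corollary~\ref{cor:fr} and Proposition~\ref{prp:dimension}.
\end{proof}

\begin{remark}
If $k$ has infinite imperfection degree, then $\Bd(K)=\infty$, again by \cite{Chi22}. So $\Bd(K)=\Bd(k(\!(\pi)\!))$ for every henselian discretely valued field $K$ of mixed characteristic with residue field $k$. For valuations which are not discrete, we make no claim about the exact value when $\T{r}$ fails.
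\end{remark}

\section{Function fields of curves}

In this section, $(K,v)$ is a complete discretely valued field of characteristic zero, with uniformizer $\pi$. Its residue field $k$ has characteristic $p$ and finite imperfection degree $n$. Let $F/K$ be finitely generated of transcendence degree one.

\begin{lemma}\label{lem:completion}
Let $L$ be the completion of $F$ at a real valuation, again denoted $v$, which extends that of $K$. Then $\Bd(L)\leq n+2$.
\end{lemma}
\begin{proof}
Put $m=p^{n+2}+1$.

\begin{claim}
For all $a_{1},\dots,a_{m}\in L^{\times}$ there is a non-zero $x\in L^{m}$ such that
$$v\Big(\sum_{i}a_{i}x_{i}^{p}\Big)\geq\min_{i}v(a_{i}x_{i}^{p})+v(\pi).$$
\end{claim}
\begin{proof}[Proof of claim]
By density we may assume that all $a_{i}$ lie in $F$. Let $W_{D}$ be the $K$-span of the monomials of degree at most $D$ in the $a_{i}$. For large $D$, its dimension is a polynomial in $D$ of degree at most one. So we can fix $D$ with
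$$m\dim W_{D}>p^{n+1}\dim W_{pD+1}.$$
As $K$ is complete and discretely valued, $W_{D}$ and $W_{pD+1}$ have bases $(e_{j})$ and $(f_{h})$ which are orthogonal for $v$. This means that the value of a $K$-linear combination is the least value of its terms.

Let $t$ be a frame of $K$. Expand $a_{i}e_{j}^{p}$ in the basis $(f_{h})$, and expand each coefficient in the frame, to leading order. We get
$$a_{i}e_{j}^{p}=\sum_{h,I}c_{ijhI}^{p}\,t^{I}f_{h}+z_{ij},$$
with $c_{ijhI}\in K$, where each term of the sum has value at least $v(a_{i}e_{j}^{p})$, and $v(z_{ij})\geq v(a_{i}e_{j}^{p})+v(\pi)$. By the choice of $D$, there are $x_{ij}\in K$, not all zero, such that $\sum_{i,j}x_{ij}c_{ijhI}=0$ for all $h$ and $I$.

Put $x_{i}=\sum_{j}x_{ij}e_{j}$ and $\mu=\min_{i,j}v(a_{i}x_{ij}^{p}e_{j}^{p})$. By orthogonality, $\mu=\min_{i}v(a_{i}x_{i}^{p})$. Since $v(p)\geq v(\pi)$, the following congruences hold modulo elements of value at least $\mu+v(\pi)$:
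$$\sum_{i}a_{i}x_{i}^{p}\equiv\sum_{i,j}x_{ij}^{p}a_{i}e_{j}^{p}\equiv\sum_{h,I}t^{I}f_{h}\sum_{i,j}(x_{ij}c_{ijhI})^{p}\equiv\sum_{h,I}t^{I}f_{h}\Big(\sum_{i,j}x_{ij}c_{ijhI}\Big)^{p}=0.$$
This proves the claim.
\end{proof}

The claim is first-order over $\pi$, so it holds in an $\aleph_{1}$-saturated elementary extension $M$ of $L$. Let $w$ be as in Theorem~\ref{thm:general}. Then $w(\pi)>0$, so any $m$ homogeneous elements of the graded ring $G$ of $(M,w)$ are linearly dependent over $G^{(p)}$. Hence $[Mw:(Mw)^{(p)}]\cdot[wM:p\,wM]\leq p^{n+2}$, and Theorem~\ref{thm:general} applies.
\end{proof}

We now use a local-global principle of Mehmeti (\cite[Corollary 3.18]{Meh19}). Let $X$ be a smooth $F$-variety with an action of a connected rational linear algebraic group $H$. Suppose that $H(E)$ is transitive on $X(E)$ for every extension $E/F$ with $X(E)\neq\emptyset$. Then $X(F)\neq\emptyset$ as soon as $X$ has a point over the completion of $F$ at every non-trivial real valuation which extends $v$ or is trivial on $K$.

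\begin{theorem}\label{thm:curves}
We have $\Bd(F)\leq n+2$. If $k$ has property $\T{2}$, then equality holds for the rational function field $F=K(s)$.
\end{theorem}
\begin{proof}
Finite extensions of $F$ are fields of the same kind. So, by \cite[Lemma 1.1]{PS14}, it is enough to exclude a central division $F$-algebra $A$ of period $p$ and degree greater than $p^{n+2}$. Let $X$ be the variety of right ideals of $A$ of reduced dimension $p^{n+2}$. It is smooth, it has an $E$-point exactly when $\ind(A_{E})$ divides $p^{n+2}$, and $H=\mathrm{GL}_{1}(A)$ satisfies the hypotheses above (\cite[Section 5]{HHK09}).

By Lemma~\ref{lem:completion}, $X$ has points over the completions at valuations extending $v$. The other completions have the form $K'(\!(s)\!)$, with $K'/K$ finite. With the composite valuation, such a field is henselian and finitely ramified of type $(n,2)$. So $X$ has points over these fields too, by Corollary~\ref{cor:fr}. Hence $X(F)\neq\emptyset$, which is impossible for a division algebra.

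Now let $k'$, $\beta$ and characters $\chi,\chi'$ witness $\T{2}$. Choose a finite extension $K'/K$ with residue field $k'$ and uniformizer $\pi$. The class $\tilde{\beta}+(\chi,\pi)+(\chi',s)$ over $K'(s)$ has period $p$. By Lemma~\ref{lem:tame}, its index over $K'(\!(s)\!)$ is $p^{n+2}$.
\end{proof}

Finally, we evaluate the criterion for several residue fields.

\begin{example}\label{ex:final}
Let $K$ and $k$ be as in Corollary~\ref{cor:discrete}.
\begin{enumerate}
\item If $k$ is separably closed, then its finite extensions have no cyclic extension of degree $p$. So $\Bd(K)=n$.
\item If $\Bd(k)<n$, then $\T{1}$ fails, and again $\Bd(K)=n$. Over the function field of a surface over an algebraically closed field, period equals index in every characteristic (\cite{SdJ10}). For such a residue field we get $\Bd(K)=2$.
\item Let $E$ be a perfect field which has a Galois extension with group $(\mathbb{Z}/p)^{n+r}$, given by characters $\chi_{1},\dots,\chi_{n+r}$. Let $E''$ be cut out by the last $r$ of them, and let $k=E(\tau_{1},\dots,\tau_{n})$. By Lemma~\ref{lem:tame}, the class $\sum_{j\leq n}(\chi_{j},\tau_{j})$ has index $p^{n}$ over $E''(\!(\tau_{1})\!)\cdots(\!(\tau_{n})\!)$. So $k$ has property $\T{r}$. Thus the value $n+1$ occurs for every $n$, as was known from \cite{BH20}, and Theorem~\ref{thm:curves} is sharp for every $n$.
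\item The fields $\mathbb{F}_{p}(\tau)$ and $\mathbb{F}_{p}(\!(\tau)\!)$ both have imperfection degree $1$ and Brauer $p$-dimension $1$. The first has property $\T{1}$: a class of period $p$ ramified at a place of degree $p$ survives in the constant extension of degree $p$. The second does not, because an extension of degree $p$ of a local field splits every class of period $p$. So $\Bd(K)$ is $2$ in the first case and $1$ in the second (compare \cite{Chi22}). In particular, $\Bd(K)$ is not a function of $n$ and $\Bd(k)$ alone.
\end{enumerate}
\end{example}

\end{document}
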